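\documentclass[aps,pra,twocolumn]{revtex4-2}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Rc}{R_{\mathrm{cap}}}
\newcommand{\Esq}{E_{\mathrm{sq}}}

\begin{document}

\title{Secret-Key Capacity of a Memory-Assisted Measurement-Device-Independent Quantum Key Distribution System with Finite-Lifetime Memories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Memory-Assisted Measurement-Device-Independent Quantum Key Distribution (MA-MDI-QKD) is a candidate for metropolitan quantum networks, but its rates have so far been predicted one protocol at a time. Here, we determine the secret-key capacity for photonic qubits when the untrusted central station has two quantum memories that lose their contents over time. The result is a closed formula for arbitrary, unequal channel losses and memory lifetimes. It is optimal over all adaptive protocols, with any processing at the station and unlimited public communication. BB84 attains it when the memories are shared between the two arms, which gains up to 20\% over one memory per arm. For any number of sufficiently large memories we also find the exact high-loss capacity, provided that one of them survives a clock period with probability at least $1/2$. If none does, no number of memories can more than triple the memoryless rate. For free-space links of 25--50~km clocked at the heralding round trip, the two-memory capacity lies 270--2800 times below the single-repeater bound.
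\end{abstract}

\maketitle

\section{Introduction}\label{Sec:1}

Quantum key distribution (QKD) lets two parties grow a key whose secrecy rests on physical law \cite{BB84}. Its implementations are limited by optical loss and exposed to attacks on the detectors. Measurement-device-independent QKD (MDI-QKD) removes the second problem by moving all detection to an untrusted node, Charlie, who performs a Bell state measurement (BSM) on qubits sent by Alice and Bob \cite{Lo2012,Braunstein2012}. Metropolitan networks of this kind have been operated in the field \cite{Tang2016}.

Memory-assisted MDI-QKD (MA-MDI-QKD) addresses loss by letting one qubit wait in a quantum memory (QM) for its partner \cite{Panayi2014,Abruzzo2014}. It has been demonstrated \cite{Bhaskar2020}, analyzed with decoy states and finite keys \cite{Curras2020}, and recently adapted to interference inside a single memory \cite{Gauriot2026}. Twin-field QKD counters loss by a different route, which needs coherence between photon numbers \cite{Lucamarini2018}. Our subject is the memory-based route with ordinary photonic qubits, such as polarization.

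Predictions for these systems usually evaluate a chosen protocol. Nada \emph{et al.}\ \cite{Nada2025} used Monte Carlo sampling on a global clock to estimate the error-corrected throughput of a station with one decaying QM per arm. They left secret key rates and unequal hardware to future work. Queueing models give the rates of specified swapping procedures in switches and repeaters \cite{Vardoyan2021,Mai2026}, and codes have been proposed to protect the waiting qubit \cite{Romanova2024}. These studies do not bound what a better protocol could achieve.

Tight limits on all protocols are known at two extremes. Let $a$ and $b$ be the transmissions of the two arms. With no memory and an ideal BSM, the secret-key capacity is $ab$ \cite{Das2021}. With unlimited perfect memory it is the single-repeater bound $\min(a,b)$ \cite{Pirandola2019}. Laurenza \emph{et al.}\ \cite{Laurenza2022} refined such bounds by including internal repeater losses. We know of no tight bound for a memory whose loss accumulates while it waits, although on metropolitan free-space links the two extremes are orders of magnitude apart.

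Here, we close this gap for the two-memory station of Ref.~\cite{Nada2025}, and at high loss for a broad class of larger stations. Earlier converse proofs follow one entanglement measure across one cut of the network \cite{TGW2014,Azuma2016,Pirandola2019}. We follow both cuts together and combine them using the value function of a classical queue. This shows that the queue bounds every quantum protocol.

\section{Memory-assisted MDI-QKD}\label{Sec:2}

Time is divided into slots of length $t$, each one unit of the global clock. Charlie has $K$ QMs, and every slot has three stages.

First, Alice and Bob each send one photonic qubit, which may be entangled with anything in their laboratories. The qubits are delivered with probabilities $a$ and $b$ and are otherwise lost. The probabilities that only Alice's or only Bob's qubit arrives are
\begin{equation}
\alpha=a(1-b),\qquad \beta=b(1-a).
\end{equation}

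Second, the three parties perform arbitrary local operations and classical communication (LOCC). Charlie may check without disturbance which photons arrived and which QMs are still occupied. He may act jointly on the arrivals, the stored qubits and any ancillas. LOCC is also allowed before the first stage.

Third, Charlie discards every quantum system except the contents of his QMs. QM $i$ keeps its contents until the next slot with probability
\begin{equation}
s_i=e^{-t/\tau_i},
\end{equation}
where $\tau_i$ is its lifetime, and is otherwise erased. We order the QMs so that $1>s_1\ge s_2\ge\dots\ge s_K$. All losses are independent of one another and of the quantum states.

Alice and Bob start without shared entanglement or key. They may have perfect memories of any finite size, and all parties may keep unlimited classical data. Charlie is untrusted, so the key must be secret from an eavesdropper who holds all messages and everything outside the laboratories of Alice and Bob. Equivalently, the final state of those laboratories must be close to a private state \cite{HHHO2009}.

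An $(n,\ell,\varepsilon)$ protocol uses $n$ slots and ends within fidelity $1-\varepsilon$ of a private state with $\ell$ key bits. The capacity $\Rc$ is the supremum of the rates $\ell/n$ attainable with $\varepsilon\to0$ as $n\to\infty$. Our upper bounds hold even if Charlie follows the protocol and merely leaks what he has. Our achievable rates are secure against any behavior of Charlie.

\section{Stochastic modeling of a shared-memory station}\label{Sec:3}

We begin with two QMs of one qubit each. The protocol that will prove optimal shares them between the arms and runs as follows.

\begin{enumerate}
\item In every slot, Alice and Bob each send a BB84 state, with bases strongly biased toward $Z$. They do not wait for a herald.

\item Charlie performs BSMs on as many pairs of one qubit from Alice and one from Bob as he can, using fresh and stored qubits alike. He announces each outcome and the two emission slots.

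\item Any remaining qubits come from one user. Charlie stores the first in QM 1 and the second in QM 2, and discards any others.

\item After $n$ slots, Alice and Bob sift the announced pairs, estimate the error rates, and apply error correction and privacy amplification.
\end{enumerate}

Security follows from the usual MDI-QKD argument \cite{Lo2012,Panayi2014}. Each emission is equivalent to sending half of a Bell pair and measuring the other half, and these measurements can be postponed until Charlie has finished. His announcements only select disjoint pairs of retained qubits and their Pauli corrections. The proof of Refs.~\cite{ShorPreskill,LCA2005} allows these pairs to be in any joint state. It gives $1-h(e_Z)-h(e_X)$ secret bits per pair asymptotically, where $h$ is the binary entropy and $e_Z,e_X$ are the error rates. In honest operation both error rates vanish, so the key rate equals the BSM rate.

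The station is a double-ended queue of the type studied in Refs.~\cite{Vardoyan2021,Mai2026}. Its five states are the empty state and the states with one or two qubits from either user. It empties in any slot with probability at least $(1-s_1)(1-s_2)$, so it has a unique stationary law and obeys the law of large numbers.

Let $\pi_0$ be the stationary probability of starting a slot empty. Let $\pi_1$ and $\pi_2$ be the probabilities of starting with one or two of Alice's qubits, and $z_1$ and $z_2$ the same probabilities just after step 3. With $r=s_1s_2$,
\begin{align}
z_1&=\alpha\pi_0+(1-\alpha-\beta)\pi_1+\beta\pi_2,\nonumber\\
z_2&=\alpha\pi_1+(1-\beta)\pi_2,\nonumber\\
\pi_1&=s_1z_1+(s_1+s_2-2r)z_2,\qquad \pi_2=rz_2 .
\end{align}
The equations for $z_2$ and $\pi_2$ give $\alpha\pi_1=(1-r+r\beta)z_2$. The other two then give
\begin{equation}
(1-s_1+s_1\beta)\pi_1-s_2(1-s_1)^2z_2=s_1\alpha\pi_0 .
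\end{equation}
Hence $G_A=(\pi_1+\pi_2)/\pi_0$ equals
\begin{equation}\label{Eq:G}
G_A=\frac{s_1\alpha\,[1-r+r(\alpha+\beta)]}{(1-s_1+s_1\beta)(1-r+r\beta)-\alpha s_2(1-s_1)^2}.
\end{equation}
The ratio $G_B$ for Bob's qubits follows by exchanging $\alpha$ and $\beta$, and $\pi_0=1/(1+G_A+G_B)$.

A BSM occurs when both qubits arrive, or when one arrives alone and finds a partner waiting. Let $S_n$ be the expected number of BSMs in $n$ slots. Then $S_n/n$ converges to
\begin{equation}\label{Eq:R}
R_2=ab+\frac{\beta G_A+\alpha G_B}{1+G_A+G_B}.
\end{equation}
Setting $s_2=0$ describes a station with a single QM.

\section{Modeling Considerations}\label{Sec:4}

\subsection{Photonic qubits}

Each pulse carries one qubit whose loss does not depend on its state. This is the single-photon source model of Ref.~\cite{Nada2025} and the erasure model of Ref.~\cite{Das2021}. Encodings that use the vacuum as a level, including twin-field QKD, lie outside it.

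\subsection{Quantum memory system}

Memory decay is the exponential loss of the stored excitation, as in Ref.~\cite{Nada2025}. Our upper bounds also cover stations that cannot detect this loss, depolarizing QMs that keep their state with probability $s_i$, imperfect BSMs and noisy detectors. The station of Section~\ref{Sec:2} can imitate each of these.

The protocol of Section~\ref{Sec:3} needs a deterministic BSM and nondestructive occupancy checks. It must also accept a fresh photon while both QMs are full. A BSM that succeeds with probability $q$ multiplies its rate by $q$. Section~\ref{Sec:7} gives a simpler protocol that needs none of these abilities.

\subsection{Propagation considerations}

The proofs hold for all $a$ and $b$. For examples we adopt the free-space model of Ref.~\cite{Nada2025}, with Charlie midway between users a distance $L$ apart:
\begin{equation}\label{Eq:a}
a=b=\eta_{mem}\,\eta_d\,\eta_{coll}\left(\frac{D}{\theta L}\right)^2 10^{-0.1(L/2)/10}.
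\end{equation}
Here $L$ is in km in the exponent, $D=0.1$~m is the aperture diameter, and $\theta=\lambda/(\pi w_0)$ with $\lambda=780$~nm and $w_0=3$~mm. The collection efficiency is $\eta_{coll}=0.7$, and we take memory and detector efficiencies $\eta_{mem}=0.5$ and $\eta_d=1$. As in that work, each efficiency is charged once per photon. If fresh photons can avoid the memory inefficiency, the upper bounds apply with $\eta_{mem}$ omitted.

\section{Secret-Key Capacity Analysis}\label{Sec:5}

\subsection{Information across the two cuts}

Fix any protocol. Let $A$, $B$ and $C$ be the quantum systems currently held by the three parties. We condition on a classical record containing all of Charlie's data, all messages and all loss events. On each branch of this record we also keep an auxiliary system $E$, initially empty. When a system is lost, we may add it to $E$ or trace it out. This choice belongs to the analysis and does not affect the state of $ABC$.

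On each branch, define
\begin{equation}
x=\tfrac12 I(A{:}BC|E),\qquad y=\tfrac12 I(B{:}AC|E),
\end{equation}
where $I$ is the quantum conditional mutual information in bits. Initially $x=y=0$. We use only the chain rule, nonnegativity, data processing, and the bound $I(U{:}Q|V)\le2\log_2\dim Q$. They give four properties, of which the first two are familiar from squashed entanglement \cite{CW2004,TGW2014}.

\emph{(P1) LOCC does not increase $x$ or $y$ on average.} Suppose one party applies an instrument with outcome $M$, which joins the record. The average new value of $2x$ is $I(A'{:}B'C'|EM)$. By the chain rule, this can only increase if $M$ is moved from the conditioning system to the side of the party who produced it. By data processing, the resulting quantity is at most $I(A{:}BC|E)$. The same argument applies to $y$. Discarded systems, including lost photons, are traced out and are a special case.

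\emph{(P2) A qubit delivered from Alice raises $x$ by at most one and leaves $y$ unchanged.} Write Alice's system before delivery as $AQ$. Then
\begin{align}
I(A{:}BCQ|E)&=I(A{:}BC|E)+I(A{:}Q|BCE)\nonumber\\
&\le I(AQ{:}BC|E)+2 .
\end{align}
The qubit does not cross the cut that defines $y$. The corresponding statement holds for Bob.

\emph{(P3) $|x-y|\le\log_2\dim C$.} Indeed,
\begin{equation}
2(x-y)=I(A{:}C|BE)-I(B{:}C|AE),
\end{equation}
and both terms lie between $0$ and $2\log_2\dim C$.

\emph{(P4) Disjoint parts of the memory cannot each retain the excess of $x$ over $y$.} Split $C$ into groups $C_1,\dots,C_k$, some possibly empty. If only $C_i$ survives, add $C_{<i}=C_1\cdots C_{i-1}$ to $E$ and trace out the later groups. The new values are
\begin{equation}
x_i=\tfrac12I(A{:}BC_i|EC_{<i}),\quad y_i=\tfrac12I(B{:}AC_i|EC_{<i}).
\end{equation}
They satisfy $x_i\le x$, $y_i\le y$ and
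\begin{equation}\label{Eq:split}
\sum_{i=1}^k x_i\le x+(k-1)y,\quad \sum_{i=1}^k y_i\le y+(k-1)x .
\end{equation}
To see this, note first that $2x_i\le I(A{:}BC_{\le i}|E)\le 2x$. Next, expand
\begin{equation}
2x_i=I(A{:}C_i|EC_{<i})+I(A{:}B|EC_{\le i}).
\end{equation}
The first terms sum to $I(A{:}C|E)$. Adding the second term for $i=k$ gives $I(A{:}BC|E)=2x$. Each of the other $k-1$ second terms is at most $I(B{:}AC_{\le i}|E)\le2y$. Exchanging $A$ and $B$ proves the claims for $y_i$. When $B$ is trivial, this is the argument for monogamy of squashed entanglement \cite{KW2004}.

We now combine the two quantities. Call $W(x,y)$ a \emph{potential} if it is concave, nondecreasing in each argument, and satisfies $W(x+c,y+c)=W(x,y)+c$. Equivalently,
\begin{equation}\label{Eq:w}
W(x,y)=y+w(x-y),
\end{equation}
where $w$ is concave with slopes in $[0,1]$. An example is $W_0=\min(x,y)$.

By (P1) and Jensen's inequality, no potential increases on average under LOCC. Let $N_A$ and $N_B$ be the numbers of qubits that arrive in a slot. By (P2), the average of $W$ after transmission is at most
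\begin{equation}
(\mathcal AW)(x,y)=\Ex\,W(x+N_A,\,y+N_B),
\end{equation}
which is again a potential.

Suppose that the average of $W$ after memory decay is likewise at most $(\mathcal DW)(x,y)$, where $\mathcal DW$ is a potential. Define $W_n=\mathcal A(\mathcal DW_{n-1})$. Working backward through the $n$ slots shows that the final average of $\min(x,y)$ is at most $W_n(0,0)$.

At the end Charlie's systems are discarded, so $x=y=\frac12I(A{:}B|E)$ on each branch. The system $E$ and the record together extend the final state of $AB$. The squashed entanglement $\Esq$ is the infimum of half the conditional mutual information over all extensions \cite{CW2004}, so $\Esq\le W_n(0,0)$.

Theorem 2 of Ref.~\cite{Wilde2016} states that a state within fidelity $1-\varepsilon$ of an $\ell$-bit private state obeys
\begin{equation}
(1-2\sqrt\varepsilon)\,\ell\le \Esq+2(1+\sqrt\varepsilon)\,h\!\left(\frac{\sqrt\varepsilon}{1+\sqrt\varepsilon}\right).
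\end{equation}
Every $(n,\ell,\varepsilon)$ protocol therefore satisfies
\begin{equation}\label{Eq:master}
(1-2\sqrt\varepsilon)\,\ell\le W_n(0,0)+4 .
\end{equation}
It remains to find a suitable $\mathcal D$.

\subsection{Rates using two memories}

\textbf{Result 1.} \emph{With two QMs of one qubit each, every $(n,\ell,\varepsilon)$ protocol satisfies $(1-2\sqrt\varepsilon)\ell\le S_n+4$. The secret-key capacity is therefore}
\begin{equation}\label{Eq:main}
\boxed{\;\Rc=ab+\frac{\beta G_A+\alpha G_B}{1+G_A+G_B}\;}
\end{equation}
\emph{with $G_A$ and $G_B$ given by Eq.~\eqref{Eq:G}.}

Section~\ref{Sec:3} shows that this rate is achievable. For the converse we use potentials whose function $w$ is linear between consecutive integers. This class contains $W_0$ and is preserved by $\mathcal A$. The proof has three steps.

\emph{Step 1: the decay operator.} For $j=1,2$ put
\begin{align}
u_j&=W(j,0)-W(j-1,0),\nonumber\\
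v_j&=W(0,j)-W(0,j-1).
\end{align}
The slopes of $w$ on the four unit intervals from $-2$ to $2$ are $1-v_2$, $1-v_1$, $u_1$ and $u_2$. They are nonincreasing and lie in $[0,1]$, so
\begin{equation}\label{Eq:slopes}
0\le u_2\le u_1,\quad 0\le v_2\le v_1,\quad u_1+v_1\le1 .
\end{equation}
Define
\begin{equation}
u_1'=s_1u_1,\qquad u_2'=s_2[(1-s_1)u_1+s_1u_2],
\end{equation}
and define $v_1',v_2'$ in the same way. For $\Delta=x-y\ge0$, let $\Delta_1=\min(\Delta,1)$ and $\Delta_2=\min(\Delta,2)-\Delta_1$, and set
\begin{equation}\label{Eq:D}
(\mathcal DW)(x,y)=W(y,y)+u_1'\Delta_1+u_2'\Delta_2 .
\end{equation}
For $y\ge x$, exchange the roles of $x$ and $y$ and use $v_1',v_2'$.

We have $0\le u_2'\le s_2u_1\le u_1'$, the same for $v$, and $u_1'+v_1'\le1$. The successive slopes for $\mathcal DW$ are $1$, $1-v_2'$, $1-v_1'$, $u_1'$, $u_2'$ and $0$, which are thus nonincreasing. Hence $\mathcal DW$ is a potential in the same class.

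\emph{Step 2: $\mathcal D$ bounds the decay of any stored state.} By symmetry assume $x\ge y$. Property (P3) gives $\Delta\le2$, so $\Delta=\Delta_1+\Delta_2$. There are three cases.

Both QMs survive with probability $r$. The potential is then unchanged and equals $W(y,y)+u_1\Delta_1+u_2\Delta_2$.

If both are erased, we trace them out. Both new values equal $\frac12I(A{:}B|E)\le y$, so the potential is at most $W(y,y)$.

QM $i$ alone survives with probability $p_i$, where $p_1=s_1(1-s_2)$ and $p_2=s_2(1-s_1)$. Apply (P4) with the two QMs as the groups. Since $y_i\le y$ and $w$ is concave with slope $u_1$ on $[0,1]$,
\begin{equation}
W(x_i,y_i)\le W(x_i,y)\le W(y,y)+u_1(x_i-y).
\end{equation}
We have $x_1\le x$, and (P3) for the single surviving qubit gives $x_1\le y_1+1\le y+1$. Thus $x_1-y\le\Delta_1$. Equation~\eqref{Eq:split} gives $x_1+x_2-2y\le\Delta$. Because $p_1-p_2=s_1-s_2\ge0$,
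\begin{align}
p_1(x_1-y)+p_2(x_2-y)&\le(p_1-p_2)\Delta_1+p_2\Delta\nonumber\\
&=p_1\Delta_1+p_2\Delta_2 .
\end{align}

Adding the three cases, the average potential is at most
\begin{equation}
W(y,y)+(r+p_1)u_1\Delta_1+(ru_2+p_2u_1)\Delta_2 .
\end{equation}
Since $r+p_1=s_1$ and $ru_2+p_2u_1=u_2'$, this is Eq.~\eqref{Eq:D}.

\emph{Step 3: $W_n(0,0)=S_n$.} In the protocol of Section~\ref{Sec:3}, let $X$ be the number of BSMs so far plus the number of Alice's qubits that Charlie holds. Define $Y$ in the same way for Bob. Arrivals add $(N_A,N_B)$ to $(X,Y)$, as in $\mathcal A$, and a BSM changes neither number.

After the BSMs, $\min(X,Y)$ is the number performed so far and $|X-Y|$ qubits remain. If one of Alice's qubits remains, it survives with probability $s_1$, and the average of $W$ after decay is $W(Y,Y)+u_1'$. If two or more remain, two are stored. The average is then
\begin{equation}
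W(Y,Y)+(s_1+s_2-r)u_1+ru_2=W(Y,Y)+u_1'+u_2' .
\end{equation}
The same holds for Bob. At integer points, $\mathcal D$ is therefore exactly the average over the protocol's storage step. It follows that $W_n(0,0)=\Ex\min(X,Y)=S_n$ after $n$ slots, and Eq.~\eqref{Eq:master} completes the proof. \hfill$\square$

If Alice and Bob keep halves of Bell pairs, each BSM gives them one shared Bell pair. Equation~\eqref{Eq:main} is thus also the capacity for distributing entanglement. The distribution of $(N_A,N_B)$ entered only in the closed formula. The shared-memory protocol therefore remains optimal with multiplexing or fading, provided the losses are state independent, identically distributed over slots and independent of the past.

\subsection{Rates using any number of memories}

With more QMs, Charlie can encode a waiting qubit across them. We now allow any number $K$ of QMs of any finite dimension, and define an effective survival probability $\sigma$.

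Suppose first that $s_1\ge1/2$. Give QM $i$ the weight $\ln[s_i/(1-s_i)]$ if $s_i>1/2$, and zero otherwise. Call a set of QMs \emph{authorized} if it outweighs its complement, with ties going to the set that contains QM 1. This is the weighted majority rule of decision theory \cite{Nitzan1982}. Let $\sigma$ be the probability that the surviving set is authorized. If instead $0<s_1<1/2$, let $\sigma=1/\lfloor1/s_1\rfloor$. In both cases write $g=\sigma/(1-\sigma)$.

\textbf{Result 2.} \emph{For every such station,}
\begin{equation}\label{Eq:upper}
\Rc\le ab+\min\{\alpha,\ \beta,\ 2g\alpha\beta\}.
\end{equation}
\emph{Suppose that $1/s_1$ is an integer, or that $s_1\ge1/2$ and the QMs have sufficiently large dimension. Then also}
\begin{equation}\label{Eq:lower}
\Rc\ge ab+\left(\frac1\alpha+\frac1\beta+\frac1{2g\alpha\beta}\right)^{-1}.
\end{equation}
\emph{These bounds differ by at most a factor of three, and}
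\begin{equation}\label{Eq:limit}
\lim_{a,b\to0}\frac{\Rc}{ab}=\frac{1+\sigma}{1-\sigma}.
\end{equation}

\emph{Upper bound.} Raising any $s_i$ cannot reduce the capacity, because Charlie can erase QMs at random himself. We use this to show that the values $x',y'$ after decay can be made to satisfy
\begin{equation}\label{Eq:contract}
\Ex x'\le\sigma x+(1-\sigma)y,\quad \Ex y'\le\sigma y+(1-\sigma)x .
\end{equation}

If $s_1\ge1/2$, raise every $s_i<1/2$ to $1/2$, which leaves $\sigma$ unchanged. The probability $P(T)$ that exactly the set $T$ survives is now proportional to the exponential of its weight. An authorized $T$ therefore has $P(T)\ge P(T^c)$. Applying (P4) to the groups $T$ and $T^c$ gives
\begin{align}
&P(T)x_T+P(T^c)x_{T^c}\nonumber\\
&\qquad\le[P(T)-P(T^c)]\,x+P(T^c)(x+y)\nonumber\\
&\qquad=P(T)\,x+P(T^c)\,y .
\end{align}
Exactly one set in each complementary pair is authorized. Summing over the pairs gives the first inequality in Eq.~\eqref{Eq:contract}, and the second follows in the same way.

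If $s_1<1/2$, raise every $s_i$ to $1/k$, where $k=\lfloor1/s_1\rfloor$. The losses can then be generated by assigning each QM independently to one of $k$ equally likely groups and letting one uniformly chosen group survive. Add this assignment to the record. Dividing Eq.~\eqref{Eq:split} by $k$ gives Eq.~\eqref{Eq:contract} with $\sigma=1/k$.

In both cases $x'\le x$ and $y'\le y$ on every branch. With $m=\min(x,y)$, Jensen's inequality therefore allows the choice
\begin{equation}
(\mathcal DW)(x,y)=W\big(\sigma x+(1-\sigma)m,\ \sigma y+(1-\sigma)m\big).
\end{equation}
This is a potential, since both arguments are potentials and $W$ is one too.

Now $W_n(0,0)$ is the mean of $\min(X,Y)$ for a classical process started at $(0,0)$. In each slot, $(N_A,N_B)$ is added and the excess of the larger coordinate over the smaller is multiplied by $\sigma$. Let $\Delta_+=\max(X-Y,0)$ and $\Delta_-=\max(Y-X,0)$ at the start of a slot. The mean of $\Delta_+$ one slot later is at most $\sigma(\Ex\Delta_++\alpha)$. By induction, $\Ex\Delta_+\le g\alpha$ at all times, and similarly $\Ex\Delta_-\le g\beta$.

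The minimum grows by one if both qubits arrive. It grows by at most $\Delta_+$ if only Bob's arrives, and by at most $\Delta_-$ if only Alice's arrives. Its mean growth per slot is therefore at most $ab+2g\alpha\beta$. It also never exceeds the total number of arrivals from either user, which bounds the rate by $a=ab+\alpha$ and by $b=ab+\beta$. Equation~\eqref{Eq:master} now gives Eq.~\eqref{Eq:upper}.

\emph{Lower bound.} For $s_1\ge1/2$, every superset of an authorized set is authorized, and no two authorized sets are disjoint. For any such family there is a quantum secret sharing scheme, with finite-dimensional shares, in which every authorized set recovers an encoded qubit exactly \cite{Gottesman2000}. Charlie stores one share in each QM, and decodes and re-encodes in every slot. This acts as a single QM with survival probability $\sigma$. If $1/s_1$ is an integer, QM 1 alone already has survival probability $\sigma$.

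Equation~\eqref{Eq:G} with survival probabilities $(\sigma,0)$ gives $G_A=g\alpha/(1+g\beta)$. Writing $\xi=g(\alpha+\beta)$, the rate in Eq.~\eqref{Eq:R} becomes
\begin{equation}\label{Eq:one}
ab+\frac{g\alpha\beta\,(2+\xi)}{(1+\xi)^2-g^2\alpha\beta}\ \ge\ ab+\frac{2g\alpha\beta}{1+2\xi},
\end{equation}
where we used $(2+\xi)(1+2\xi)\ge2(1+\xi)^2$. The right side is that of Eq.~\eqref{Eq:lower}. Its second term is at least one third of the minimum in Eq.~\eqref{Eq:upper}. As $a,b\to0$, both bounds divided by $ab$ tend to $1+2g$, which proves Eq.~\eqref{Eq:limit}. \hfill$\square$

\section{Key distribution rates with synchronous arrival times}\label{Sec:6}

A synchronous station carries no qubit from one slot to the next. Setting $s_1=s_2=0$ in Eq.~\eqref{Eq:main} gives $\Rc=ab$, in agreement with Ref.~\cite{Das2021}. The synchronous gain in Ref.~\cite{Nada2025} is $\frac12s^2ab$ for two QMs with equal survival probability $s$, because it includes a linear-optical BSM and one slot of storage for both qubits.

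Result 2 shows when asynchronous operation can offer much more. If every QM has $s_i\le1/2$, then $g\le1$ and
\begin{equation}\label{Eq:three}
\Rc\le3ab ,
\end{equation}
whatever the number and size of the QMs. The threshold $1/2$ is the familiar no-cloning threshold of the erasure channel \cite{BDS1997}. Here it holds despite two-way communication and perfect memories at Alice and Bob.

Reference~\cite{Nada2025} clocks the system at the heralding round trip $t=L/v$. With $v=3\times10^8$~m/s and a lifetime of $0.25$~ms, Eq.~\eqref{Eq:three} applies beyond 52~km to any station that acts once per such period.

\section{Key distribution rates with asynchronous arrival times}\label{Sec:7}

Table~\ref{Tab:1} evaluates Eq.~\eqref{Eq:main} at metropolitan distances. With $t=L/v$, the capacity is 270 times below the single-repeater bound at 25~km and 2800 times below it at 50~km. The optimal protocol sends no feedback to the users, so the slot can be much shorter than the round trip, as already noted in Ref.~\cite{Panayi2014}. The table also shows $t=100$~ns.

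\begin{table}[t]
\caption{Capacities evaluated from Eqs.~\eqref{Eq:a} and \eqref{Eq:main} for QMs with a lifetime of $0.25$~ms.}\label{Tab:1}
\begin{ruledtabular}
\begin{tabular}{lccc}
$L$ (km) & 10 & 25 & 50\\
$a=b$ & $4.55\times10^{-3}$ & $6.13\times10^{-4}$ & $1.15\times10^{-4}$\\
\hline
\multicolumn{4}{l}{$t=L/v$, two QMs}\\
$s$ & 0.875 & 0.717 & 0.513\\
$\Rc$ (bit/slot) & $2.88\times10^{-4}$ & $2.27\times10^{-6}$ & $4.11\times10^{-8}$\\
$\Rc/(ab)$ & 13.9 & 6.03 & 3.11\\
$\min(a,b)/\Rc$ & 15.8 & 270 & 2800\\
\hline
\multicolumn{4}{l}{$t=100$~ns, $\Rc/t$ in kbit/s}\\
One QM & 29.6 & 3.36 & 0.355\\
Two QMs & 35.2 & 3.89 & 0.384\\
\end{tabular}
\end{ruledtabular}
\end{table}

The conventional station dedicates one QM to each arm and measures as soon as both are loaded. It carries at most one qubit between slots, so the one-QM capacity bounds its rate. For $a=b$ and $s\to1$, that capacity tends to $a^2+\frac23\alpha$, whereas the two-QM capacity tends to $a^2+\frac45\alpha$. Sharing the QMs thus gains up to 20\% for long-lived memories.

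When few photons arrive within a memory lifetime, the conventional station is nearly optimal apart from its BSM efficiency $q$. This holds even if it cannot detect decay. Let it discard a loaded qubit after a cutoff of $c$ slots \cite{Collins2007}, and let $p=1-(1-a)(1-b)$ be the probability of any arrival in a slot.

After $c$ slots without arrivals, both QMs are empty. Count only those BSMs in which such a gap is followed by a simultaneous arrival, or by two lone arrivals from different users $j\le c$ slots apart with none between. With $g=s/(1-s)$, the key rate is at least
\begin{align}
&q(1-p)^c\Big[ab+2\alpha\beta\sum_{j=1}^c s^j(1-p)^{j-1}\Big]\nonumber\\
&\qquad\ge q(1-p)^{2c}\,\big[ab+2g\alpha\beta(1-s^c)\big].
\end{align}
At 25~km with $t=L/v$ and $c=16$, this exceeds $0.95\,q\Rc$.

The capacity also gives a check on simulations, since the BSM rate of a noiseless protocol is an achievable key rate. At 25~km with a $0.25$~ms lifetime, $\Rc$ is less than 24 times the synchronous gain $\frac12s^2ab$. The enhancement of order $10^3$ reported in Ref.~\cite{Nada2025} therefore cannot come from the gain at these parameters. It would require the error-correction factor of the synchronous scheme to be close to zero.

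That work also reports an error rate below 11\% out to 59~km for a $0.1$~ms lifetime and $\eta_{mem}=0.5$. Its error model then needs a gain of about $1.8\times10^{-7}$ per trial, and a trial lasts on average less than $1.001$ slots. At that distance $s<1/7$ and $a\approx7.4\times10^{-5}$, so Eq.~\eqref{Eq:upper} limits the gain to $\frac43a^2\approx7.4\times10^{-9}$ per slot. The reported distance is not attainable with the parameters as stated.

Finally, Result 2 gives the value of additional memories. For two identical QMs with $s\ge1/2$ we have $\sigma=s$, so the second adds nothing at high loss. For an odd number of identical QMs with $s>1/2$,
\begin{equation}
\sigma=\sum_{j>K/2}\binom Kj s^j(1-s)^{K-j}.
\end{equation}
The required scheme exists for QMs of any prime dimension at least $K$ \cite{CGL1999}, and for five single-qubit QMs through the five-qubit code \cite{Laflamme1996}. At 25~km with $t=L/v$, the factor in Eq.~\eqref{Eq:limit} rises from $6.06$ for two QMs to $9.23$ for three qutrit QMs and $13.1$ for five qubit QMs.

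The event that all QMs are erased and Hoeffding's inequality give
\begin{equation}
(1-s)^K\le1-\sigma\le e^{-2K(s-1/2)^2}.
\end{equation}
For $a=b$, Eqs.~\eqref{Eq:upper} and \eqref{Eq:lower} show that the rate is of order $a$ exactly when $g$ is at least of order $1/a$. This is the square-root scaling in the total transmission $a^2$ that motivates MA-MDI-QKD. At fixed $s>1/2$, a number of QMs of order $\ln(1/a)$ is both necessary and sufficient for it. At $s\le1/2$ it is impossible.

\section{Future model considerations}\label{Sec:8}

For three or more QMs, Result 2 is exact only in the high-loss limit and under its stated conditions. It does not settle whether coding helps when $s_1<1/2$ and $1/s_1$ is not an integer. It also leaves open the best use of QMs too small to hold the required shares, such as three single-qubit QMs.

We have not determined the capacity with dephasing memories, background light or weak coherent pulses. Decoy-state analyses give achievable rates in such settings \cite{Panayi2014,Curras2020,Gauriot2026}, but matching converses would need new decay or arrival inequalities. A hub with many users would need a potential with more than two arguments.

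\section{Conclusion}\label{Sec:9}

We have determined the secret-key capacity of MA-MDI-QKD with photonic qubits and two finite-lifetime memories, for arbitrary channel losses and lifetimes. A five-state queue running BB84 attains it, and no adaptive or coded protocol does better. For larger stations with a sufficiently long-lived memory, weighted-majority secret sharing attains the high-loss capacity. These formulas let a network designer see how much of the gap to the single-repeater bound a better protocol can recover, and how much requires faster clocks or better memories.

\end{document}
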